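# LIMIT LAWS OF MAXIMUM LIKELIHOOD ESTIMATORS FOR GALTON–WATSON GRAMMARS FROM UNPARSED STRINGS

Claude

*Autonomous unpublished manuscript*

We study maximum likelihood estimation of a probabilistic context-free grammar when only the strings are observed and the branching trees are hidden. The grammar may be arbitrarily ambiguous. For $N$ strings from a critical grammar, we obtain the limit of the likelihood ratio, with an explicit information matrix. When this matrix is nonsingular and the parameter is identifiable, the estimator converges at the optimal rate $N$ to a product of Gaussian variables, and Wilks' theorem holds. When it is singular, that rate is unattainable. For a single string of length $n$, local asymptotic normality and asymptotic efficiency of the estimator are established for all $n$ outside a set of density zero.

**1. Introduction.** A probabilistic context-free grammar is a multi-type Galton–Watson (GW) process whose particles also write letters, so that each branching tree spells a string. With such grammars in view, Chi [4] found the limit laws of relative frequency estimators based on $N$ trees from a critical process; see Yanev [15] for a single type. These estimators converge at rate $N$, but they require the trees. Often only the strings are available, and a string may have exponentially many trees. The grammar is then fitted by maximizing the likelihood of the strings, usually with the inside–outside algorithm [1]. This article finds the limit laws of the maximizer.

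For many strings from a subcritical grammar, the classical theory of i.i.d. samples applies. It does not apply to a critical grammar, where a few strings of length about $N^2$ dominate the sample, or to a single long string. Chi and Geman [5] showed that maximum likelihood gives a terminating grammar, but we know of no distribution theory in either regime. The closest results concern hidden Markov models, indexed by a line [2, 3] or by a known binary tree [14]. They rest on geometric forgetting of the hidden state. Here the index tree itself is hidden, the stack of pending particles is null recurrent, and no forgetting property is available.

We replace forgetting by an exact decomposition. The difference between the score of a tree and the score of its string is a sum of orthogonal terms, one for each particle. Criticality forces these terms to be square integrable. As a result, revealing all the large subtrees changes the score very little, while making the likelihood a product of elementary factors.

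Several ingredients have precedents. Comparing a partial experiment with a richer one goes back to Le Cam and Yang [10] and Bickel and Ritov [2]. Formula (2.2) is a version of the missing information principle [11]. Truncation at small subtrees is standard for additive functions [8]. The passage from likelihood ratios to estimators follows the plan of [7].

Section 2 states the results and Section 3 collects preliminary estimates. The decomposition is developed in Section 4. Sections 5–8 prove the four theorems in turn.

We now fix notation. There are finitely many types $s\in\mathcal V$, letters, and rules $r$. A rule rewrites a type as a word of types and letters. Let $\mathbf n(r)$ count the types in this word and $b(r)$ its letters. Rule $r$ has probability $p_\theta(r)$, where $\theta$ lies in a compact set $\Theta\subset\mathbb R^d$. For a finite tree $\omega$, denote

$$|\omega|=\text{number of particles},\qquad y(\omega)=\text{the string it spells},\qquad \ell(\omega)=|y(\omega)|.$$

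A particle $x$ has type $s_x$, applies rule $r_x$ and is the root of the subtree $\omega_x$. Let $P_{\theta,s}$ be the law of a tree rooted with type $s$, and $P_{\theta,s}(w)$ the probability that it is finite and spells $w$. The sample trees have a fixed root type $k$, which is omitted from the notation. We also omit $\theta$ when it is the true value $\theta_0$. Gradients are taken at $\theta_0$.

Vectors are rows, $J[h]=hJh^t$, and $Ma$ stands for $aM^t$. The mean matrix $M_\theta$ has spectral radius $\rho(\theta)$. The following conditions are assumed throughout.

- (A1) A rule with at most one offspring writes at least one letter. By induction, $|\omega|\le 2\ell(\omega)-1$.
- (A2) The point $\theta_0$ is interior to $\Theta$. Each $p_\theta(r)$ is continuous on $\Theta$, and is positive and $C^3$ near $\theta_0$.
- (A3) At $\theta_0$, trees are a.s. finite and $\rho=1$ is an algebraically simple eigenvalue. Its left eigenvector $\mathbf v$ is positive, and its right eigenvector $\mathbf u\ge0$ has $u_k>0$. We normalize by $\mathbf v\cdot\mathbf 1=\mathbf v\cdot\mathbf u=1$.

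Condition (A3) covers irreducible critical processes other than those with exactly one offspring per particle. It also allows subcritical types below the critical ones. Put

$$\sigma^2=\sum_s v_s\operatorname{Var}_s(\mathbf n\cdot\mathbf u),\qquad \beta=\sum_s v_sE_sb,\qquad g=\nabla\rho .$$

Clearly $\beta>0$. Also $\sigma^2>0$, since otherwise every rule would conserve total $\mathbf u$-weight and no tree rooted with $k$ could terminate.

**2. Main results.** Let $\psi(r)=\nabla\log p_\theta(r)$ and $S_s(w)=\nabla\log P_{\theta,s}(w)$. If $\omega$ has root type $s$, root rule $r$, and subtrees $\omega_1,\dots,\omega_m$ of types $s_1,\dots,s_m$ at the offspring of the root, define

$$(2.1)\qquad D(\omega)=\psi(r)+\sum_{i=1}^m S_{s_i}(y(\omega_i))-S_s(y(\omega)).$$

The information per particle carried by the strings turns out to be

$$(2.2)\qquad J=\sum_s v_sE_s[\psi^t\psi]-\sum_s v_sE_s[D^tD].$$

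Let $w_1,\dots,w_N$ be the strings of $N$ independent trees. Write $\mathcal L_N(\theta)=\prod_iP_\theta(w_i)$ and

$$Z_N(h)=\frac{\mathcal L_N(\theta_0+h/N)}{\mathcal L_N(\theta_0)},\qquad \Delta_N=\frac1N\sum_iS_k(w_i),\qquad \tau_N=\frac1{\beta N^2}\sum_i|w_i|.$$

THEOREM 1. *The expectations in* (2.2) *are finite, and $J_\perp=J-g^tg/\sigma^2$ is nonnegative definite. For every $R$,*

$$(2.3)\qquad \sup_{|h|\le R}\Big|\log Z_N(h)-h\cdot\Delta_N+\tfrac12\tau_NJ[h]\Big|\xrightarrow{P}0 .$$

*Moreover $(\Delta_N,\tau_N)\xrightarrow{\mathcal D}(\Delta,\tau)$, where $u_k^2/(\sigma^2\tau)$ has the $\chi^2_1$ law and, given $\tau$, $\Delta$ is Gaussian with mean $-u_kg/\sigma^2$ and covariance $\tau J_\perp$.*

Theorem 1 needs no identifiability. Now let $\hat\theta_N$ be a global maximizer of $\mathcal L_N$ over $\Theta$.

THEOREM 2. *Suppose $J$ is nonsingular, and no other $\theta\in\Theta$ gives all strings the same probabilities as $\theta_0$.*

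(a) *Let $(G,Y)\in\mathbb R\times\mathbb R^d$ be centered Gaussian with $\operatorname{Var}G=\sigma^2$, $E[GY]=g$ and $\operatorname{Cov}Y=J$. Then*

$$N(\hat\theta_N-\theta_0)=\frac{\Delta_NJ^{-1}}{\tau_N}+o_P(1)\xrightarrow{\mathcal D}-\frac{G\,YJ^{-1}}{u_k}.$$

(b) *Let $\theta_N=\theta_0+h/N$ with $g\cdot h\le0$. Under $\theta_N$,*

$$2\log\big[\mathcal L_N(\hat\theta_N)/\mathcal L_N(\theta_N)\big]\xrightarrow{\mathcal D}\chi^2_d .$$

Thus the usual likelihood ratio confidence regions remain valid at criticality and just below it, although the estimator is not asymptotically Gaussian. By the delta method, both Frobenius eigenvectors are estimated at rate $N$ from the strings alone. The estimator of $\mathbf u$ in [4] uses the trees, and the variance bound given for it there decays more slowly than $1/N$.

The next result shows that the condition on $J$ is sharp and gives ways to check it. For a word $z$, let $\varphi_z(\omega)$ count the occurrences of $z$ in $y(\omega)$ that do not lie inside the string of one offspring of the root. For $\rho(\theta)\le1$, the frequency of $z$ per letter is

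$$\gamma_z(\theta)=\frac{1}{\beta(\theta)}\sum_s v_s(\theta)E_{\theta,s}\varphi_z .$$

It extends to a smooth function of the rule probabilities near $\theta_0$ (Section 7).

THEOREM 3. (a) *If $g\cdot h\le0$, the laws of the sample under $\theta_0+h/N$ are contiguous to those under $\theta_0$. If $J[h]=0$, their total variation distance tends to $0$.*

(b) *If $J[h]=0$, then $g\cdot h=0$ and $h\cdot\nabla\gamma_z=0$ for every word $z$.*

(c) *Suppose the grammar has a quotation rule $s\to\langle k\rangle$, where the letters $\langle$ and $\rangle$ occur in no other rule. Then $J$ is nonsingular if and only if $\theta\mapsto(P_\theta(w))_w$ has an injective differential at $\theta_0$.*

By (a), no estimator has a locally uniform rate faster than $N$, and none attains that rate if $J$ is singular. By (c), a single quotation rule reduces the condition on $J$ to ordinary regularity, however ambiguous the other rules are.

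EXAMPLE. Take one type, with rules $S\to SS$, $S\to aSb$, $S\to a$, $S\to b$ of positive probabilities $\alpha,\eta,\mu,\nu$. The parameter is identified by the probabilities of $a$, $b$ and $aa$. On the critical surface $\eta=1-2\alpha$,

$$\gamma_a=\frac{1-2\alpha+\mu}{2-3\alpha},\qquad \frac{\gamma_{aa}}{\gamma_a}=\frac{\alpha\mu}{(1-\alpha)^2}+\frac{1-2\alpha}{1-\alpha}.$$

Along a level line of $\gamma_a$, the second expression has $\alpha$-derivative

$$-\frac{(2-4\alpha)(1-\alpha-\mu)}{(2-3\alpha)(1-\alpha)^3}<0 .$$

By Theorem 3(b), $J$ is nonsingular at every critical point.

Finally, consider one string conditioned on its length. Multiplying each $p_\theta(r)$, where $r$ rewrites $s$, by $z^{b(r)}x_s^{-1}\prod_tx_t^{n_t(r)}$ does not change the conditional law. For strongly connected, nonlinear, aperiodic grammars, critical or not, the Drmota–Lalley–Woods theorem [6] gives a smooth choice of the numbers $z,x_t$ that makes the grammar critical, together with the asymptotics

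$$(2.4)\qquad P_\theta(\ell=n)=(c(\theta)+o(1))\,n^{-3/2}.$$

We take these properties as hypotheses.

THEOREM 4. *Suppose that, on an open set $U\supset\Theta$, $p_\theta$ is positive and $C^3$ and satisfies* (A3). *Suppose* (2.4) *holds locally uniformly on $U$, with $c$ continuous and positive. There is a set of integers of density one along which the following hold under $P(\cdot\mid\ell=n)$.*

(a) *We have $S_k(w)/\sqrt n\xrightarrow{\mathcal D}N(0,J/\beta)$ and, uniformly for bounded $h$,*

$$\log\frac{P_{\theta_0+h/\sqrt n}(w\mid\ell=n)}{P(w\mid\ell=n)}=\frac{h\cdot S_k(w)}{\sqrt n}-\frac{J[h]}{2\beta}+o_P(1).$$

(b) *Suppose that a finite vector $\gamma$ of word frequencies has an injective differential at $\theta_0$, and $\gamma(\theta)\ne\gamma(\theta_0)$ on $U\setminus\{\theta_0\}$. Then every global maximizer $\hat\theta$ of $P_\theta(w\mid\ell=n)$ over $\Theta$ satisfies*

$$\sqrt n(\hat\theta-\theta_0)\xrightarrow{\mathcal D}N(0,\beta J^{-1}).$$

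By (a), the covariance in (b) is the efficient one. We do not know whether exceptional lengths really occur.

REMARK. The proofs of Theorems 1 and 2 use only two properties of $y$. It is determined by the root rule and its values on the offspring subtrees, and it determines $\ell$. The theorems therefore also cover other observations, such as the generation sizes of each tree (take $b\equiv1$). For fully observed trees, $D=0$.

**3. Preliminaries.** Let $F$ be the forest of $N$ trees, $|F|$ its number of particles, and $\Lambda=\sum_i|w_i|$. We explore $F$ depth first and continue into further independent trees. Given the past, the subtree of the current particle $x$ has law $P_{s_x}$.

We often use the following consequence of (A3). For $\theta$ near $\theta_0$, the matrix $I-M_\theta$ preserves the hyperplane $\{a:\mathbf v(\theta)\cdot a=0\}$ and has a uniformly bounded inverse on it.

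LEMMA 1. *Suppose the $\log p_\theta(r)$ have bounded second derivatives on a ball. Then $\log\mathcal L_N(\theta)+C\Lambda|\theta|^2$ is convex there, with $C$ depending only on the bound. If the ball is $B(\theta,\varepsilon)$, then*

$$(3.1)\qquad \mathcal L_N(\theta)^{1/2}\le\frac{e^{C\Lambda\varepsilon^2}}{\operatorname{vol}B(\theta,\varepsilon)}\int_{B(\theta,\varepsilon)}\mathcal L_N^{1/2}.$$

PROOF. By (A1), $\log P_\theta(\omega)+C\ell(\omega)|\theta|^2$ is convex. Sums of log-convex functions are log-convex, and all trees spelling $w$ have the same length. This gives the first claim. For (3.1), apply Jensen's inequality to $\log\mathcal L_N+C\Lambda|\cdot-\theta|^2$ and then to the exponential. □

LEMMA 2. *Let $\varphi(\omega)$ be the sum of a function of the root rule and a function vanishing for $\ell(\omega)>L$. Put $\bar\varphi=\sum_sv_sE_s\varphi$. For each $\varepsilon>0$ there are $c,C>0$ such that*

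$$P\Big(\Big|\sum_{x\in F}\varphi(\omega_x)-\bar\varphi|F|\Big|>\varepsilon|F|+CN,\ |F|\ge j\Big)\le Ce^{-cj}.$$

PROOF. Solve $a_s-(Ma)_s=E_s\varphi-\bar\varphi$. Since $\sum_xa_{s_x}=Na_k+\sum_xa\cdot\mathbf n(r_x)$,

$$\sum_x\varphi(\omega_x)-\bar\varphi|F|=Na_k+\sum_x\big[\varphi(\omega_x)-E_{s_x}\varphi+a\cdot\mathbf n(r_x)-(Ma)_{s_x}\big].$$

Each bracket is bounded, centered given the past, and determined by the next $2L$ steps of the exploration. Split the steps into residue classes modulo $2L$ and apply Azuma's inequality to each class. Then sum over the possible values of $|F|$. □

LEMMA 3. *Let $c=g\cdot h$. Under $\theta_0+h/N$, the law of $\tau_N$, restricted to finite forests, converges vaguely to*

$$\nu_c(dt)=\frac{u_k}{\sigma\sqrt{2\pi t^3}}\exp\Big\{-\frac{(u_k+ct)^2}{2\sigma^2t}\Big\}\,dt .$$

*This is a probability measure if $c\le0$.*

PROOF. Work at $\theta=\theta_0+h/N$ and fix $\lambda>0$. Put

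$$x_s=1-E_{\theta,s}\big[e^{-\lambda\ell/(\beta N^2)};\ \ell<\infty\big].$$

Then $x\to0$, since trees are a.s. finite at $\theta_0$. Conditioning on the root rule gives

$$x_s=(M_\theta x)_s-\tfrac12E_{\theta,s}\Big[(\mathbf n\cdot x)^2-\sum_tn_tx_t^2\Big]+\frac{\lambda E_{\theta,s}b}{\beta N^2}+O(|x|^3)+o(N^{-2}).$$

Let $m=\mathbf v(\theta)\cdot x$, which is comparable to $|x|$. Inverting $I-M_\theta$ on the hyperplane above gives $x=m\mathbf u+o(m)+O(N^{-2})$. Now take the inner product of the display with $\mathbf v(\theta)$:

$$(1-\rho(\theta))\,m+\tfrac12\sigma^2m^2(1+o(1))=\lambda N^{-2}(1+o(1)).$$

Hence $Nm\to(c+\sqrt{c^2+2\lambda\sigma^2})/\sigma^2$, and

$$(1-x_k)^N\to\exp\big\{-u_k\big(c+\sqrt{c^2+2\lambda\sigma^2}\big)/\sigma^2\big\}.$$

This is the Laplace transform of $\nu_c$. □

**4. Decomposition of the missing information.** In the notation of (2.1), let

$$q_\theta(\omega)=\frac{p_\theta(r)\prod_iP_{\theta,s_i}(y(\omega_i))}{P_{\theta,s}(y(\omega))}.$$

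This is the conditional probability, given the string, of the root rule together with the strings of the offspring. There are finitely many such configurations, and $D=\nabla\log q_\theta$. Differentiating the identity that their probabilities sum to one gives

$$(4.1)\qquad E_s[D\mid y]=0,\qquad E_s[\nabla^2\log q_\theta\mid y]=-E_s[D^tD\mid y].$$

By telescoping,

$$(4.2)\qquad P_{\theta,s}(\omega)=P_{\theta,s}(y(\omega))\prod_{x\in\omega}q_\theta(\omega_x).$$

Call a particle *small* if $\ell(\omega_x)\le L$, and *large* otherwise. Let $\mathcal G_L$ be generated by the positions and rules of the large particles and the strings of the maximal small subtrees. It contains $\mathcal G=\sigma(w_1,\dots,w_N)$. By (4.2), the atom of $\mathcal G_L$ containing $F$ has probability

$$(4.3)\qquad \prod_{x\in F}p_\theta(r_x)\Big/\prod_{x\text{ small}}q_\theta(\omega_x).$$

The scores of $F$, $\mathcal G_L$ and $\mathcal G$ are therefore

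$$\xi=\sum_x\psi(r_x),\qquad S^L=\xi-\sum_{x\text{ small}}D(\omega_x),\qquad S=\xi-\sum_xD(\omega_x).$$

As scores of coarser observations, they satisfy $S^L=E[\xi\mid\mathcal G_L]$ and $S=E[\xi\mid\mathcal G]$.

LEMMA 4. *Let $A\in\mathcal G$ be an event on which $\Lambda\le m$. Then*

$$(4.4)\qquad E[|\xi-S^L|^2;A]=E\Big[\sum_{x\text{ small}}|D(\omega_x)|^2;A\Big].$$

*Moreover, with $\eta_L=\max_sE_s[|D|^2;\ell>L]$,*

$$(4.5)\qquad E[|S^L-S|^2;A]\le\eta_L\,E\min(|F|,2m).$$

PROOF. All sums are finite on $A$. Take two distinct positions, labeled so that $x$ is not a descendant of $x'$. Condition on the rules outside $\omega_{x'}$ and on $y(\omega_{x'})$. This determines $A$, $D(\omega_x)$, and whether each of $x,x'$ is small. By (4.1), $D(\omega_{x'})$ has conditional mean zero. So all cross terms vanish, which gives (4.4) and its analogue for large particles.

On $A$, every particle is among the first $2m$ explored. Conditioning on the past of each such particle gives (4.5). □

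To treat both regimes at once, call a sequence of triples $(N,\kappa,A)$ a *design* if $\kappa\to\infty$, $N=o(\kappa^2)$, $A$ is an event defined by $\Lambda$, and, for some $K$ and every $h$,

$$\kappa^2/K\le\Lambda\le K\kappa^2\text{ on }A,\qquad P(A)\ge\kappa^{-4},\qquad P_{\theta_0+h/\kappa}(A)=O(P(A)).$$

By Lemma 3, $\kappa=N$ and $A=\{\varepsilon\le\tau_N\le1/\varepsilon\}$ form a design for $0<\varepsilon<1$. We call it the *forest design*.

Write $E^A$ for expectation given $A$, and $\|\cdot\|$ for the corresponding $L^2$ norm. Let $Z^c$, $Z^L$ and $Z$ be the likelihood ratios of $\theta_0+h/\kappa$ to $\theta_0$ for $F$, $\mathcal G_L$ and $\mathcal G$. Let $J_L$ be (2.2) with the second expectation restricted to $\{\ell\le L\}$.

PROPOSITION 1. *We have $E_s|D|^2<\infty$ for all $s$, so that $\eta_L\to0$ and $J_L\to J$. For any design and any $h$, the variable*

$$\tilde Z=\exp\Big\{\frac{h\cdot S}\kappa-\frac{\Lambda J[h]}{2\beta\kappa^2}\Big\}$$

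*is bounded in $L^2$. Moreover, there is $C$ such that, for all $L$,*

$$(4.6)\qquad \limsup\Big(E^A|Z-\tilde Z|-C\|S^L-S\|/\kappa\Big)\le C|J_L-J|.$$

PROOF. On $A$ we have $\log Z^c=h\cdot\xi/\kappa+O(1)$. Also

$$E^AZ^c=P_{\theta_0+h/\kappa}(A)/P(A)=O(1).$$

Applying these facts with $2h$ shows that $Z^c$ and $e^{h\cdot\xi/\kappa}$ are bounded in $L^2$. By Jensen's inequality, so are $Z^L$, $e^{h\cdot S^L/\kappa}$ and $e^{h\cdot S/\kappa}$, uniformly in $L$. In particular, $\|\xi\|=O(\kappa)$.

The exponential bound of Lemma 2 survives conditioning on $A$. Taking $\varphi=b$ there shows $\Lambda/|F|\to\beta$. Hence, for every $\varphi$ as in that lemma,

$$(4.7)\qquad \frac1{\kappa^2}\sum_x\varphi(\omega_x)=\frac{\Lambda\bar\varphi}{\beta\kappa^2}+o_P(1).$$

Use the forest design with $\varepsilon=1/2$ and take $\varphi=|D|^2\mathbf 1_{\{\ell\le L\}}$. Then (4.7) and (4.4) give

$$\tfrac12\sum_sv_sE_s[|D|^2;\ell\le L]\le\limsup\frac{\|\xi-S^L\|^2}{\kappa^2}\le\limsup\frac{\|\xi\|^2}{\kappa^2}.$$

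The right side does not depend on $L$, and $\mathbf v$ is positive. Thus $E_s|D|^2<\infty$ for all $s$.

Return to a general design. There are finitely many small trees, so Taylor expansion of (4.3) gives

$$\log Z^L=\frac{h\cdot S^L}{\kappa}+\frac1{2\kappa^2}\sum_xH(\omega_x)[h]+O(1/\kappa),$$

where $H=\nabla^2\log p_\theta(r)-\mathbf 1_{\{\ell\le L\}}\nabla^2\log q_\theta$. By (4.1), $\sum_sv_sE_sH=-J_L$. Let $\tilde Z^L$ be $\tilde Z$ with $S^L,J_L$ in place of $S,J$. By (4.7), $Z^L-\tilde Z^L\to0$ in probability, and by the $L^2$ bounds also in $L^1$.

The inequality $|e^a-e^{a'}|\le(e^a+e^{a'})|a-a'|$ and Cauchy–Schwarz give

$$E^A|\tilde Z^L-\tilde Z|\le C\big(\|S^L-S\|/\kappa+|J_L-J|\big).$$

Finally, $\tilde Z$ is $\mathcal G$-measurable and $Z=E[Z^L\mid\mathcal G]$. Therefore $E^A|Z-\tilde Z|\le E^A|Z^L-\tilde Z|$, which proves (4.6). □

**5. Limit laws for the likelihood ratio.** This section proves Theorem 1.

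In the forest design, (4.5) gives $\|S^L-S\|^2/N^2\le C\eta_L$. Letting $L\to\infty$ in (4.6) yields

$$(5.1)\qquad E\Big[\big|Z_N(h)-e^{h\cdot\Delta_N-\tau_NJ[h]/2}\big|;\ \varepsilon\le\tau_N\le1/\varepsilon\Big]\to0 .$$

By Lemma 3, $\tau_N\xrightarrow{\mathcal D}\tau\sim\nu_0$, which is the law stated in the theorem. The $L^2$ bounds then make $\Delta_N$ tight. Thus (5.1) gives (2.3) for each fixed $h$.

For uniformity, note that by Lemma 1, for a suitable $C$, the function

$$h\mapsto\frac{\log Z_N(h)-h\cdot\Delta_N}{\tau_N}+C|h|^2$$

is convex on any fixed ball once $N$ is large. It converges pointwise in probability to $C|h|^2-J[h]/2$. For random convex functions, pointwise convergence in probability to a deterministic limit is uniform on compact sets [12]. This proves (2.3).

Let $(\Delta,\tau)$ be a subsequential limit of $(\Delta_N,\tau_N)$, and let $f$ be continuous with compact support in $(0,\infty)$. By Lemma 3, $E[Z_N(h)f(\tau_N)]\to\int f\,d\nu_c$, where $c=g\cdot h$. By (5.1) and uniform integrability,

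$$(5.2)\qquad E\big[e^{h\cdot\Delta-\tau J[h]/2}f(\tau)\big]=\int f\,d\nu_c .$$

Since $d\nu_c/d\nu_0=\exp\{-u_kc/\sigma^2-c^2t/(2\sigma^2)\}$, it follows that

$$E[e^{h\cdot\Delta}\mid\tau]=\exp\big\{-u_k\,g\cdot h/\sigma^2+\tau J_\perp[h]/2\big\}.$$

This holds a.s. for all rational $h$, and hence for all $h$. Moment generating functions are log-convex, so $J_\perp\ge0$. The display also identifies the limit law. □

**6. Limit laws for the maximum likelihood estimator.** The main step toward Theorem 2 is to show that $N(\hat\theta_N-\theta_0)$ is tight. Let $\mathcal A(\theta)=\sum_w\sqrt{P_\theta(w)P(w)}$.

LEMMA 5. *If $J$ is nonsingular, there are $c_0,\delta>0$ such that $\mathcal A(\theta)\le e^{-c_0|\theta-\theta_0|}$ for $|\theta-\theta_0|\le2\delta$.*

PROOF. Otherwise there are $\theta_j\to\theta_0$, with $\theta_j\neq\theta_0$, such that $\log\mathcal A(\theta_j)=o(|\theta_j-\theta_0|)$. Let $N_j=\lceil1/|\theta_j-\theta_0|\rceil$. Along a subsequence, $h_j=N_j(\theta_j-\theta_0)$ tends to a unit vector $h$, and

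$$EZ_{N_j}(h_j)^{1/2}=\mathcal A(\theta_j)^{N_j}\to1 .$$

These square roots are bounded in $L^2$. So by Theorem 1, with $c=g\cdot h$, the limit also equals

$$Ee^{h\cdot\Delta/2-\tau J[h]/4}=\exp\Big\{-\frac{u_k}{2\sigma^2}\Big(c+\sqrt{c^2+\sigma^2J[h]}\Big)\Big\}<1,$$

a contradiction. □

PROOF OF THEOREM 2. Fix $K$, and shrink $\delta$ so that Lemma 1 applies on $B(\theta_0,2\delta)$. Use (3.1) with $\varepsilon=1/N$, followed by Lemma 5:

$$(6.1)\qquad E\Big[\sup_{R\le|h|\le\delta N}Z_N(h)^{1/2};\ \tau_N\le K\Big]\le C_K\int_{|h|\ge R-1}e^{-c_0|h|}\,dh .$$

Next consider $\Theta_\delta=\{\theta\in\Theta:|\theta-\theta_0|\ge\delta\}$. By identifiability and compactness, there are $\varepsilon>0$ and a finite set $W$ of strings such that

$$\max_{w\in W}|P_\theta(w)-P(w)|\ge2\varepsilon,\qquad\theta\in\Theta_\delta .$$

Let $B_N$ be the event that the sample frequency of each $w\in W$ is within $\varepsilon$ of $P(w)$. Then $P(B_N)\to1$, while $P_\theta(B_N)\le e^{-2\varepsilon^2N}$ on $\Theta_\delta$ by Hoeffding's inequality.

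The probability of a forest depends only on its vector of rule counts. On $\{\tau_N\le K\}$ this vector has at most $N^C$ values. Choosing one maximizing $\theta\in\Theta_\delta$ for each value gives

$$(6.2)\qquad E\Big[\sup_{\Theta_\delta}\frac{\mathcal L_N(\theta)}{\mathcal L_N(\theta_0)};\ B_N,\ \tau_N\le K\Big]\le\sum_{F\in B_N,\ \tau_N\le K}\ \sup_{\Theta_\delta}P_\theta(F)\le N^Ce^{-2\varepsilon^2N}.$$

Since $Z_N(0)=1$ and $\tau_N$ is tight, (6.1) and (6.2) show that $N(\hat\theta_N-\theta_0)$ is tight. By (2.3), it differs by $o_P(1)$ from $\Delta_NJ^{-1}/\tau_N$, the maximizer of the approximating quadratic.

Write $Y=Gg/\sigma^2+Y_\perp$, where $Y_\perp\sim N(0,J_\perp)$ is independent of $G$. By Theorem 1, $(u_k/\sqrt\tau,\Delta/\sqrt\tau)$ has the law of $(-G,Y)$ given $G<0$. The product $GY$ is unchanged when $(G,Y)$ changes sign, so the conditioning can be dropped. This proves (a).

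For (b), let $c=g\cdot h\le0$. By (5.2), the limit of $Z_N(h)$ has mean one, so the alternatives are contiguous. The statistic in (b) therefore converges to $J^{-1}[V]$, where $V=(\Delta-\tau hJ)/\sqrt\tau$ and the law of $(\Delta,\tau)$ is tilted by $e^{h\cdot\Delta-\tau J[h]/2}$. Under the tilted law, $\tau\sim\nu_c$ and

$$V=-\frac{T}{\sigma}\,g+Y_\perp,\qquad T=\frac{u_k+c\tau}{\sigma\sqrt\tau},$$

with $Y_\perp\sim N(0,J_\perp)$ independent of $\tau$.

Now $T^2\sim\chi^2_1$. For $c=0$ this is part of Theorem 1, and for $c<0$ it is Shuster's identity for the inverse Gaussian law [13]. Since $Y_\perp$ is symmetric, multiplying $T$ by an independent fair sign does not change the law of $J^{-1}[V]$. After this change $T$ is standard normal and $V\sim N(0,J)$. Hence $J^{-1}[V]\sim\chi^2_d$. □

**7. Nonsingularity of the information.** We first check that $\gamma_z$ is smooth. The expectation $E_{\theta,s}\varphi_z$ is a polynomial in the rule probabilities and in the probabilities that a string equals, begins with, or ends with a factor of $z$.

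Probabilities of the first kind are polynomials. By induction on the length of the factor, the prefix probabilities solve linear systems with matrix $I-Q_\theta$, where $Q_\theta$ is the transition matrix of types along the leftmost branch (cf. [9]). That branch terminates a.s. at $\theta_0$, so $I-Q_\theta$ is invertible nearby. Suffixes are handled in the same way.

Let $\Phi_z$ be the total number of occurrences of $z$ in the sample.

LEMMA 6. *Suppose trees are a.s. finite under $\theta$. Then*

$$\Phi_z-\gamma_z(\theta)\Lambda=Na_k+X_{|F|},$$

*where $X$ is a martingale of the exploration with $X_0=0$. The number $a_k$ and the increments of $X$ are bounded uniformly for such $\theta$ near any point satisfying* (A2) *and* (A3).

PROOF. It is enough to treat one tree. By the definition of $\gamma_z$, there is a bounded solution $a$ of

$$a_s-(M_\theta a)_s=E_{\theta,s}[\varphi_z-\gamma_zb].$$

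At each step, the partly rewritten string is a word $\pi$ of letters and pending types. Let $O(\pi)$ be the conditional expected number of occurrences of $z$ in the final string that do not lie inside the string of a single pending particle. Put

$$\Psi(\pi)=O(\pi)-\gamma_z\cdot\#\{\text{letters of }\pi\}+\sum_{\text{pending }x}a_{s_x}.$$

Rewriting a particle of type $s$ increases $O$ by $E_{\theta,s}\varphi_z$ on average. So $\Psi$ is a martingale. It starts at $a_k$ and ends at $\Phi_z-\gamma_z\ell$.

Occurrences disjoint from the string of the rewritten particle have the same expected number before and after the step. Each other counted occurrence covers a letter of the rule or crosses one of a bounded number of boundaries. Thus the increments are bounded. □

PROOF OF THEOREM 3. (a) Contiguity was shown in Section 6. If $J[h]=0$, then $J_\perp\ge0$ forces $g\cdot h=0$. Hence $h\cdot\Delta=0$ a.s. and $Z_N(h)\to1$ in probability. Since $EZ_N(h)\le1$, the convergence holds in $L^1$.

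(b) We have just seen that $g\cdot h=0$. Enlarge the model by a parameter $\lambda$, with rule probabilities proportional to $p_\theta(r)e^{\lambda\mathbf n(r)\cdot\mathbf u}$. The old $J$ is a block of the new one, and $\partial\rho/\partial\lambda=\sigma^2$.

Let $h_0$ be the direction $\lambda=-1$. Let $Q_{N,t}$ be the law of the sample under

$$\theta_{N,t}=\theta_0+(h_0+th)/N .$$

Since $hJ=0$ and $h\cdot\Delta=0$, Theorem 1 gives $Z_N(h_0+th)-Z_N(h_0)\to0$ in probability. Both terms have limits of mean one, so they are uniformly integrable. Hence $Q_{N,t}-Q_{N,0}\to0$ in total variation.

For each $t$, $N(1-\rho(\theta_{N,t}))\to\sigma^2$. Thus, under $Q_{N,t}$ and for $N$ large,

$$E|F|\le\frac{N}{v_k(1-\rho)}\le CN^2,$$

with $C$ independent of $t$. By Lemma 6, there is $K$, also independent of $t$, such that for large $N$,

$$Q_{N,t}\big(|\Phi_z-\gamma_z(\theta_{N,t})\Lambda|>KN\big)\le1/4 .$$

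By Lemma 3, $Q_{N,0}(\Lambda<\varepsilon N^2)\le1/4$ for some $\varepsilon>0$ and all large $N$. So with positive $Q_{N,0}$-probability, $\Lambda\ge\varepsilon N^2$ and the deviations for both $0$ and $t$ are at most $KN$. Consequently

$$N|\gamma_z(\theta_{N,t})-\gamma_z(\theta_{N,0})|\le2K/\varepsilon .$$

Letting $N\to\infty$ gives $|t\,h\cdot\nabla\gamma_z|\le2K/\varepsilon$ for every $t$, which proves (b).

(c) Every string $w$ of the grammar has balanced brackets. Therefore the occurrences of $\langle w\rangle$ correspond exactly to the applications of the quotation rule whose offspring spells $w$. Thus

$$\gamma_{\langle w\rangle}=\gamma_{\langle}\,P_\theta(w),\qquad\gamma_\langle>0 .$$

This holds on the region $\rho\le1$ of the enlarged model, and so can be differentiated at $\theta_0$. If $J[h]=0$, part (b) gives $h\cdot\nabla P_\theta(w)=0$ for all $w$.

Conversely, if all these derivatives vanish, then $h\cdot\Delta_N=0$. By Theorem 1, $g\cdot h=0$ and $J_\perp[h]=0$. Hence $J[h]=0$. □

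**8. Limit laws for one long string.** This section proves Theorem 4. Fix a compact neighborhood $\Theta'\subset U$ of $\Theta$. By (2.4) and (A1), uniformly on $\Theta'$ and for $p\ge2$,

$$(8.1)\qquad P_\theta(\ell\ge m)\le Cm^{-1/2},\qquad E_\theta\min(|\omega|,4m)^{p/2}\le C_p\,m^{(p-1)/2}.$$

By (2.4), $N=1$, $\kappa=\sqrt n$ and $A=\{\ell=n\}$ form a design. Put $e_L(n)=\|S^L-S\|^2/n$. For $m$ at least some $m_0$, (2.4), (4.5) and (8.1) give

$$(8.2)\qquad \sum_{m\le n<2m}e_L(n)\le C\sqrt m\;E\big[|S^L-S|^2;\ \ell<2m\big]\le C\eta_L\,m .$$

For part (b) we also need to control

$$t_R(n)=E^A\sup_{\theta\in\Theta,\ |\theta-\theta_0|\ge R/\sqrt n}\Big(\frac{P_\theta(w)}{P(w)}\Big)^{1/2}.$$

Let $\Phi$ be the vector of word counts corresponding to $\gamma$. Lemma 6, Burkholder's inequality and (8.1) show that, uniformly on $\Theta'$,

$$P_\theta\big(|\Phi-\gamma(\theta)\ell|\ge x\sqrt m,\ \ell<2m\big)\le C_p\,m^{-1/2}x^{-p}.$$

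By hypothesis, $|\gamma(\theta)-\gamma(\theta_0)|\ge c_1|\theta-\theta_0|$ on $\Theta'$ for some $c_1>0$. So if $\ell\ge m$, at least one of $|\Phi-\gamma(\theta)\ell|$ and $|\Phi-\gamma(\theta_0)\ell|$ is at least $c_1m|\theta-\theta_0|/2$. Apply Cauchy–Schwarz on each of these two events:

$$\sum_{m\le|w|<2m}\sqrt{P_\theta(w)P(w)}\le C_p\,m^{-1/2}\big(\sqrt m\,|\theta-\theta_0|\big)^{-p/2}.$$

Take $p=2d+2$ and use (3.1) with $\varepsilon=m^{-1/2}$. For $R\ge5$ and $m\ge m_0$, this gives

$$(8.3)\qquad \sum_{m\le n<2m}t_R(n)\le Cm\int_{|h|\ge R/2}|h|^{-d-1}\,dh\le Cm/R .$$

Fix $\varepsilon>0$. By (8.2) and (8.3), we can choose $L_j,R_j\to\infty$ so that, in every block $[m,2m)$ with $m\ge m_0$, at most $\varepsilon2^{-j}m$ integers violate

$$e_{L_j}(n)\le1/j,\qquad t_{R_j}(n)\le1/j .$$

The second requirement is omitted for part (a). The integers satisfying these inequalities for all $j$ form a set $\mathcal N_\varepsilon$ of lower density at least $1-2\varepsilon$.

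Let $n\to\infty$ in $\mathcal N_\varepsilon$. By (4.6), $E^A|Z-\tilde Z|\to0$ for each $h$. By (2.4), $E^AZ\to1$. Therefore

$$E^Ae^{h\cdot S/\sqrt n}\to e^{J[h]/(2\beta)},$$

which gives the normal limit of the score. The expansion of $\log Z$ is uniform for bounded $h$, by the convexity argument of Section 5. The conditional likelihood ratio equals $Z$ times $P(\ell=n)/P_\theta(\ell=n)$. By (2.4), this factor is bounded on $\Theta$ and tends to $1$ uniformly for bounded $h$. This proves (a) along $\mathcal N_\varepsilon$.

Under the hypothesis of (b), $J$ is nonsingular by Theorem 3(b). The bounds on $t_{R_j}(n)$ make $\sqrt n(\hat\theta-\theta_0)$ tight. By (a), it equals $\beta SJ^{-1}/\sqrt n+o_P(1)$. This proves (b) along $\mathcal N_\varepsilon$.

Each assertion says that a sequence of distances tends to zero. A sequence that tends to zero along sets of lower density arbitrarily close to one also does so along a set of density one. This completes the proof. □
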